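\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ind}{\operatorname{Index}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title{The dihedral index of a product of spheres via the transfer,\\
and mass partition by two hyperplanes}
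\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Blagojevi\'c and Ziegler
on the Fadell--Husseini index of the dihedral group $D_8$ acting on
$S^d\times S^d$, and of the resulting criteria for cutting measures into four
equal parts by two hyperplanes. The relevant part of the index is the
transfer, from the subgroup $(\Z_2)^2$, of the index of one factor $S^d$. This
holds for $\F$ and for $\Z$ coefficients, and it reduces the computation to a
two-term recurrence. The proof also shows that the original integral formulas
omit certain classes of order two. We correct them. Both original criteria
remain valid, and the corrected integral criterion is strictly stronger than
the mod~$2$ criterion.
\end{abstract}

\section{Introduction}

\subsection{The mass partition problem for two hyperplanes}

By a \emph{mass distribution} on $\R^d$ we mean a finite Borel measure that has
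a density. Let $d,j\ge1$. The triple $(d,j,2)$ is called \emph{admissible} if,
given any $j$ mass distributions on $\R^d$, one can find two affine hyperplanes
whose four open orthants each carry a quarter of every one of them. The
following question goes back to Gr\"unbaum \cite{Gr}, Hadwiger \cite{Had} and
Ramos \cite{Ra}.

\begin{problem}
Find the least $d=\Delta(j,2)$ for which $(d,j,2)$ is admissible.
\end{problem}

Ramos \cite{Ra} showed that $\Delta(j,2)\ge\frac32j$. Mani-Levitska, Vre\'cica
and \v Zivaljevi\'c \cite{MVZ} obtained $\Delta(2^q+r,2)\le2^{q+1}+r$ for
$0\le r<2^q$ from the index of the group $(\Z_2)^2$. The value
$\lceil\frac32j\rceil$ is attained when $j$ is within one of a power of two
\cite{BFHZ16}, but Frick \cite{Fr} has recently shown that it is not attained
for all $j$.

A triple that is not admissible gives a $D_8$-map
$S^d\times S^d\to S(R_4^{\oplus j})$, where $R_4$ is a certain
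$3$-dimensional representation (Section~\ref{sec:cstm}). Blagojevi\'c and
Ziegler \cite{BZ} studied the Fadell--Husseini indexes of these two spaces for
the full group $D_8$. Their computation is the subject of this paper.

\subsection{Statement of the main result}

The indexes are ideals in the classical rings
\begin{align}
H^*(D_8,\F)&=\F[x,y,w]/\langle xy\rangle,\label{eq:ring2}\\
H^*(D_8,\Z)&=\Z[\cX,\cY,\cM,\cW]/
\langle 2\cX,\,2\cY,\,2\cM,\,4\cW,\,\cX\cY,\,\cM^2-(\cX+\cY)\cW\rangle,
\label{eq:ringZ}
\end{align}
whose generators have degrees $1,1,2$ and $2,2,3,4$ and are specified in
Section~\ref{sec:coh}. Define three sequences by
\begin{equation}\label{eq:rec}
\begin{array}{lll}
\pi_0=0, & \pi_1=y, & \pi_{n+2}=y\,\pi_{n+1}+w\,\pi_n,\\
\Pi_0=0, & \Pi_1=\cY, & \Pi_{n+2}=\cY\,\Pi_{n+1}+\cW\,\Pi_n,\\
P_0=2, & P_1=\cY, & P_{n+2}=\cY P_{n+1}+\cW P_n.
\end{array}
\end{equation}
By Pascal's rule, $\pi_n=\sum_i\binom{n-1-i}{i}w^iy^{n-2i}$ and
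$\Pi_n=\sum_i\binom{n-1-i}{i}\cW^i\cY^{n-2i}$ are the polynomials of
\cite{BZ}. Since $2\cY=0$, the recurrence applied to $P_n-\Pi_n$ gives
\begin{equation}\label{eq:PPi}
P_n=\Pi_n\quad\text{for $n$ odd},\qquad
P_n=\Pi_n+2\cW^{n/2}\quad\text{for $n$ even}.
\end{equation}
Put
\[
A_j=\begin{cases}
\langle\cY^m\cW^m\rangle, & j=2m,\\
\langle\cY^{m+1}\cW^m\cM,\ \cY^{m+1}\cW^{m+1}\rangle, & j=2m+1,
\end{cases}
\qquad
B_d=\begin{cases}
\langle\Pi_n,\Pi_{n+1}\rangle, & d=2n-1,\\
\langle\Pi_{n+1},\Pi_{n+2},\cM\Pi_n\rangle, & d=2n,
\end{cases}
\]
and let $\tB_d$ be defined like $B_d$, with $P$ in place of $\Pi$.

\begin{theorem}\label{th:bounds}
Each of the following conditions implies that $(d,j,2)$ is admissible.
\begin{compactenum}[\rm(A)]
\item $y^jw^j\notin\langle\pi_{d+1},\pi_{d+2}\rangle$ in $\F[y,w]$.
\item $A_j\not\subseteq B_d$ in
$\Z[\cY,\cM,\cW]/\langle2\cY,2\cM,4\cW,\cM^2-\cW\cY\rangle$.
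\item $A_j\not\subseteq\tB_d$ in $H^*(D_8,\Z)$.
\end{compactenum}
\end{theorem}

Parts (A) and (B) are \cite[Theorem~1.2]{BZ}. All three parts come from the
following computation, which corresponds to \cite[Theorem~1.4]{BZ}. The
superscripts denote the partial indexes of Section~\ref{sec:index}.

\begin{theorem}\label{th:index}
For all $d,j\ge1$:
\begin{compactenum}[\rm(A)]
\item $\Ind^{3j+1}_{D_8,\F}S(R_4^{\oplus j})=\Ind_{D_8,\F}S(R_4^{\oplus j})
=\langle y^jw^j\rangle$.
\item $\Ind^{d+2}_{D_8,\F}(S^d\times S^d)=\langle\pi_{d+1},\pi_{d+2}\rangle$.
\item $\Ind^{3j+1}_{D_8,\Z}S(R_4^{\oplus j})=\Ind_{D_8,\Z}S(R_4^{\oplus j})$
equals $A_j$ if $j\ge2$, and $A_1+\langle2\cW\rangle$ if $j=1$.
\item $\Ind^{d+2}_{D_8,\Z}(S^d\times S^d)=\tB_d$.
\end{compactenum}
\end{theorem}

The complete index of the product takes one more short argument. Its mod~$2$
form is \cite[equation~(3)]{BZ}.

\begin{theorem}\label{th:complete}
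$\Ind_{D_8,\F}(S^d\times S^d)=\langle\pi_{d+1},\pi_{d+2},w^{d+1}\rangle$, and
\[
\Ind_{D_8,\Z}(S^d\times S^d)=\begin{cases}
\tB_d+\langle\cW^n\rangle, & d=2n-1,\\
\tB_d+\langle\cW^{n+1},\cM\cW^n\rangle, & d=2n.
\end{cases}
\]
\end{theorem}

\begin{remark}[Differences from the statements in \cite{BZ}]\label{rem:diff}
We refer to the version dated December~9, 2010. Two differences are misprints
there. Theorem~\ref{th:bounds}(B) is printed with $\subseteq$, which would make
every triple $(1,j,2)$ admissible. Theorem~\ref{th:index}(A) is printed with the
superscript $3j$, although Section~5 of \cite{BZ} has $3j+1$.

The other two are errors. In Theorem~\ref{th:index}(C) the class $2\cW$ is
missing for $j=1$, and Theorem~\ref{th:index}(D) is stated with $B_d$ in place
of $\tB_d$. The printed ideals lie in $\langle\cY\rangle$. Neither $2\cW$ nor
any $P_n$ with $n$ even does, so the printed form of (C) is false for $j=1$,
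and that of (D) is false for every $d$. The printed formulas are correct modulo
$\langle2\cW\rangle$. This is exactly the ambiguity left when an integral
differential is read off from its reduction mod~$2$, as is done in \cite{BZ}.
\end{remark}

\subsection{Proof overview}

The proof in \cite{BZ} determines the restriction maps between the subgroups of
$D_8$. It then finds module generators for the twisted rows of the Serre
spectral sequences, using several Bockstein exact couples, and identifies the
differential on each generator. Here no twisted cohomology group is computed.
Let $H=(\Z_2)^2$ be the subgroup that preserves the two factors of
$S^d\times S^d$. There are three steps.

\begin{compactitem}
\item The transfer from $H$ to $D_8$ gives a map of spectral sequences that is
bijective on the $d$-th row. Hence the partial index of $S^d\times S^d$ is the
transfer of the $H$-index of $S^d$ (Proposition~\ref{prop:key}).
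\item The $H$-index of $S^d$ is generated by monomials. Their transfers satisfy
the recurrence \eqref{eq:rec} (Lemma~\ref{lem:tr}).
\item The index of $S(R_4^{\oplus j})$ is a power of an Euler class, multiplied
for odd $j$ by the index of the $2$-sphere $S(R_4)$. The integral index of
$S(R_4)$ is generated by three Bocksteins (Section~\ref{sec:sphere}).
\end{compactitem}

\noindent Besides textbook algebraic topology, these steps use only the
cohomology rings of $D_8$ and $H$. No result of \cite{BZ} is assumed.

Several ingredients do appear in \cite{BZ}: Shapiro's lemma for the $d$-th row
and its two module generators, the fact that $\pi_n$ restricts to a power sum,
the Euler class argument for even $j$, and the map from $S^d\times S^d$ to the
join. Section~7.4 there sketches a second proof, due to a referee, of the
complete mod~$2$ index; as the authors note, it does not directly give the
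partial index, and it does not apply over $\Z$. The transfer and restriction to
the diagonal are classical tools for wreath products \cite{AM}, and wreath
squares are used for mod~$2$ index computations in \cite{BBKV}. The closest
integral work is that of Gonz\'alez and Landweber \cite{GL} and of
Dom\'\i nguez, Gonz\'alez and Landweber \cite{DGL} on the Stiefel manifold of
$2$-frames inside $S^d\times S^d$. The sum of the first two relations in
\cite[Theorem~2.6]{DGL} is, in our notation, $P_{\lfloor d/2\rfloor+1}=0$,
including the extra term in \eqref{eq:PPi}. What this paper adds is
Proposition~\ref{prop:key} as the organizing step, the Bockstein argument for
$S(R_4)$, and the corrected integral indexes with their consequences.

\subsection{Evaluation of the index bounds}

It is concluded in \cite{BZ} that, with either ring of coefficients, $D_8$
gives no better bound than $H$ does. This is true over $\F$ but not over $\Z$.

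\begin{proposition}\label{prop:eval}
\begin{compactenum}[\rm(A)]
\item Condition {\rm(A)} of Theorem~\ref{th:bounds} is equivalent to the
condition $(aa'(a+a'))^j\notin\langle a^{d+1},a'^{\,d+1}\rangle$ in $\F[a,a']$
given by the $H$-index. If $j$ is a power of two, it holds only for $d\ge2j$.
\item If $j=2^q$ with $q\ge2$, then condition {\rm(C)} of
Theorem~\ref{th:bounds} holds for $d=\frac32j$.
\end{compactenum}
\end{proposition}

With the lower bound of Ramos, part (B) gives $\Delta(2^q,2)=3\cdot2^{q-1}$ for
$q\ge2$. This value is not new. It was stated in \cite{Ra}, whose proof is
discussed in \cite{BFHZ18,VZ}, and it is proved by relative obstruction theory
in \cite[Theorem~1.5]{BFHZ16}.

\section{Configuration space and test map}\label{sec:cstm}

Write $G=D_8=H\rtimes\langle\sigma\rangle$ with
$H=\langle\varepsilon_1,\varepsilon_2\rangle$, and $X=S^d\times S^d$. The
element $\varepsilon_i$ acts antipodally on the $i$-th factor of $X$, and
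$\sigma$ swaps the factors. Let $V=\R^2$ be the representation of $G$ by signed
permutations. Let $L$ be the line on which $\varepsilon_1,\varepsilon_2$ act by
$-1$ and $\sigma$ acts trivially. Let $R_4$ be the space of real functions of
$(\eta_1,\eta_2)\in\{\pm1\}^2$ whose four values sum to zero. Its basis
$\eta_1,\eta_2,\eta_1\eta_2$ shows that $R_4\cong V\oplus L$.

The following reduction is standard \cite{Ra,MVZ}.

\begin{proposition}\label{prop:cstm}
If $(d,j,2)$ is not admissible, there is a $G$-map $X\to S(R_4^{\oplus j})$.
\end{proposition}

\begin{proof}
Let $\mu_1,\dots,\mu_j$ have no equipartition; in particular they are not all
zero. For $v\in S^d$ put $h(v)=\{p\in\R^d:\langle v,(p,1)\rangle>0\}$. The
functions
\[
(\eta_1,\eta_2)\longmapsto
\mu_i\big(h(\eta_1v_1)\cap h(\eta_2v_2)\big)-\tfrac14\mu_i(\R^d),
\qquad i=1,\dots,j,
\]
define an equivariant map $X\to R_4^{\oplus j}$, which is continuous by
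dominated convergence. At a zero all four sets would be nonempty, so $h(v_1)$
and $h(v_2)$ would be halfspaces giving an equipartition. Thus there is no
zero, and we can normalize.
\end{proof}

\section{The Fadell--Husseini index}\label{sec:index}

\subsection{$\Ind_{K,R}$ and $\Ind^r_{K,R}$}

Throughout, $R$ is $\F$ or $\Z$. For a finite group $K$ and a nonempty
$K$-space $Z$, the \emph{index} \cite{FH} is the homogeneous ideal
\[
\Ind_{K,R}Z=\ker\big(H^*(K,R)\to H^*(\mathrm{E}K\times_KZ,R)\big).
\]
It is zero in degree $0$. For connected $Z$, the \emph{partial index}
$\Ind^r_{K,R}Z$ is the kernel of $H^*(K,R)=E_2^{*,0}\to E_r^{*,0}$ in the Serre
spectral sequence of $\mathrm{E}K\times_KZ\to\mathrm{B}K$.

A $K$-map $Z\to Z'$ gives $\Ind_{K,R}Z'\subseteq\Ind_{K,R}Z$. By naturality,
the index of $Z$ is also respected by restriction to subgroups, by reduction
$c\colon H^*(-,\Z)\to H^*(-,\F)$, and by the Bockstein
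$\beta\colon H^*(-,\F)\to H^{*+1}(-,\Z)$. Recall that $\ker c$ consists of the
multiples of $2$, that $\ker\beta=\im c$, that $c\beta=\mathrm{Sq}^1$, and that
$\beta(c(\xi)u)=\xi\,\beta(u)$.

\subsection{The index of a sphere}

\begin{lemma}\label{lem:sphere}
Let $E$ be a real representation of $K$ of dimension $k\ge1$. Let
$\epsilon\in H^{2k}(K,\Z)$ be the Euler class of the orientable representation
$E\oplus E$, so that $c(\epsilon)=w_k(E)^2$. Then
\[
\Ind_{K,\F}S(E^{\oplus n})=\langle w_k(E)^n\rangle,\qquad
\Ind_{K,\Z}S(E^{\oplus2n})=\langle\epsilon^n\rangle,\qquad
\Ind_{K,\Z}S(E^{\oplus(2n+1)})=\epsilon^n\Ind_{K,\Z}S(E).
\]
If $k\ge2$, then $\Ind_{K,R}S(E)=\Ind_{K,R}^{k+1}S(E)$.
\end{lemma}

\begin{proof}
Let $R_E$ be $R$ twisted by the orientation character of $E$, and let
$e(E)\in H^k(K,R_E)$ be the Euler class. The Gysin sequence gives
$\Ind_{K,R}S(E)=e(E)\cdot H^*(K,R_E)$. The three formulas follow, because Euler
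classes are multiplicative and adding $E\oplus E$ does not change the
orientation character. The last claim holds because $\partial_k$ is the only
differential of the spectral sequence.
\end{proof}

\subsection{The index of a square}

Write $\res$ and $\tr$ for restriction and transfer between $G$ and $H$. On
cochains the transfer is $f\mapsto f+\sigma f\sigma^{-1}$. It commutes with $c$
and satisfies
\begin{equation}\label{eq:trprop}
\tr(\res(\xi)f)=\xi\tr f,\qquad \res\tr f=f+\sigma f,\qquad
\tr(\sigma f)=\tr f,\qquad \tr1=2;
\end{equation}
see \cite[III.9 and V.3]{Br}. Let $H$ act on $S^d$ as on the first factor
of~$X$.

\begin{proposition}\label{prop:key}
$\Ind^{d+2}_{G,R}X=\tr\big(\Ind_{H,R}S^d\big)$.
\end{proposition}

\begin{proof}
Let $F_*$ be a free resolution of $\Z$ over $\Z G$, and hence over $\Z H$. For
$K\in\{G,H\}$, the spectral sequence of a $K$-space $Z$ is, from $E_2$ on, that
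of the double complex $\Hom_K(F_*,C^*(Z,R))$ filtered by the degree in $F_*$.
The first projection $p\colon X\to S^d$ is an $H$-map. So we have a map of
double complexes
\[
\Phi\colon\Hom_H(F_*,C^*(S^d,R))\longrightarrow\Hom_G(F_*,C^*(X,R)),\qquad
f\longmapsto p^*f+\sigma(p^*f)\sigma^{-1}.
\]
On $E_2^{*,0}$ it induces $\tr$. Put $N=p^*H^d(S^d,R)$, so that
$H^d(X,R)=N\oplus\sigma N$. On $E_1^{*,d}$ the map $\Phi$ is
\[
\Hom_H(F_*,N)\longrightarrow\Hom_G(F_*,N\oplus\sigma N),\qquad
f\longmapsto f+\sigma f\sigma^{-1}.
\]
This is bijective, the inverse being given by the projection onto $N$
(Shapiro's lemma). Hence $\Phi$ is bijective on $E_2^{*,d}$.

The nonzero rows of both spectral sequences are among $0,d,2d$, so
$E_{d+1}=E_2$. The ideals $\Ind_{H,R}S^d$ and $\Ind^{d+2}_{G,R}X$ are the
images of the two differentials
$\partial_{d+1}\colon E_{d+1}^{*,d}\to E_{d+1}^{*+d+1,0}$. Since $\Phi$
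commutes with $\partial_{d+1}$ and is onto in row $d$, it maps the first image
onto the second.
\end{proof}

\section{The cohomology of $D_8$ and the transfer}\label{sec:coh}

\subsection{The cohomology rings}

The presentations \eqref{eq:ring2} and \eqref{eq:ringZ} are due to earlier
authors; see \cite{AM,Ev,Han}. We use them as recorded in
\cite[Section~2]{GL} and \cite[Section~2]{DGL}. The class $x$ is the
homomorphism $G\to\F$ with kernel $H$, and
\[
y=w_1(L),\qquad x+y=w_1(V),\qquad w=w_2(V).
\]
The integral generators satisfy
\[
c(\cX)=x^2,\qquad c(\cY)=y^2,\qquad c(\cM)=(x+y)w,\qquad c(\cW)=w^2.
\]
(The generators $a_2,b_2,c_3,d_4$ of \cite{DGL} are $\cX+\cY,\cX,\cM,\cW$.)

By \eqref{eq:ringZ}, in positive degrees $\ker c$ is the ideal
$\langle2\cW\rangle$, which is spanned by the classes $2\cW^k$. It maps
injectively to the quotient $\Z[\cW]/\langle4\cW\rangle$ obtained by setting
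$\cX=\cY=\cM=0$. Therefore
\begin{equation}\label{eq:meet}
2\cW^k\ne0,\qquad\langle2\cW\rangle\cap\langle\cY\rangle=0.
\end{equation}
In particular $c$ is injective in degrees not divisible by $4$. Since
$\mathrm{Sq}^1y=y^2$ and $\mathrm{Sq}^1w=(x+y)w$ by Wu's formula, we get
$\beta y=\cY$ and $\beta w=\cM$.

For the subgroup we have $H^*(H,\F)=\F[a,a']$, with $a,a'$ dual to
$\varepsilon_1,\varepsilon_2$, and
\[
H^*(H,\Z)=\Z[\alpha,\alpha',\mu]/
\langle2\alpha,\,2\alpha',\,2\mu,\,\mu^2-\alpha\alpha'(\alpha+\alpha')\rangle.
\]
Here $c$ is injective in positive degrees and sends $\alpha,\alpha',\mu$ to
$a^2$, $a'^{\,2}$, $aa'(a+a')$; see \cite[Example~3E.5]{Hat}. The element
$\sigma$ swaps primed and unprimed classes and fixes $\mu$. Over $H$ the
representation $V$ is the sum of the lines with classes $a$ and $a'$, and $L$
is their tensor product. This gives the first row below, and the second follows
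by applying $c$:
\begin{equation}\label{eq:res}
\begin{array}{lll}
\res x=0, & \res y=a+a', & \res w=aa',\\
\res\cM=\mu, & \res\cY=\alpha+\alpha', & \res\cW=\alpha\alpha'.
\end{array}
\end{equation}

\subsection{The transfer}

\begin{lemma}\label{lem:tr}
For $n\ge0$ we have $\tr(a^n)=\pi_n$ and $\tr(\alpha^n)=P_n$. Moreover
\[
\tr\langle a^n\rangle=\langle\pi_n,\pi_{n+1}\rangle,\qquad
\tr\langle\alpha^n\rangle=\langle P_n,P_{n+1}\rangle,\qquad
\tr\langle\alpha^n\mu\rangle=\langle\cM P_n,\cM P_{n+1}\rangle.
\]
In particular $\im\tr$ is $\langle y\rangle$ over $\F$ and
$\langle2,\cY\rangle$ over $\Z$.
\end{lemma}

\begin{proof}
Since $\res\tr a=a+a'$, the class $\tr a$ is $y$ or $x+y$. Since
$x\tr a=\tr(\res(x)a)=0$, it is $y$. By \eqref{eq:res},
\begin{equation}\label{eq:quad}
a^2=\res(y)\,a+\res(w),\qquad\alpha^2=\res(\cY)\,\alpha+\res(\cW).
\end{equation}
Multiply by $a^n$ or $\alpha^n$ and apply $\tr$. This shows that $\tr(a^n)$ and
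$\tr(\alpha^n)$ satisfy the recurrences \eqref{eq:rec}. The initial values are
$\tr1=2$, $\tr a=y$ and $\tr\alpha=\cY$, the last because
$c(\tr\alpha)=\tr(a^2)=y^2$.

By \eqref{eq:res} and \eqref{eq:quad}, $H^*(H,R)$ is generated as an
$H^*(G,R)$-module by $1,a$ if $R=\F$, and by $1,\alpha$ if $R=\Z$. The formulas
for the ideals now follow from \eqref{eq:trprop} and $\mu=\res\cM$.
\end{proof}

\section{$\Ind_{D_8,R}S(R_4^{\oplus j})$}\label{sec:sphere}

We prove Theorem~\ref{th:index}(A) and (C). Since $w_3(R_4)=w_2(V)w_1(L)=yw$,
part (A) is immediate from Lemma~\ref{lem:sphere}. The Euler class of
$R_4\oplus R_4$ has degree $6$ and reduces to $y^2w^2$, so it is $\cY\cW$. As
$2\cY=0$, Lemma~\ref{lem:sphere} reduces part (C) to the case $j=1$.

\begin{lemma}
$\Ind_{G,\Z}S(R_4)=\langle\cY\cM,\cY\cW,2\cW\rangle$.
\end{lemma}

\begin{proof}
Call the right-hand side $I$. The integral index contains the Bockstein of
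every element of the mod~$2$ index $\langle yw\rangle$. We have
\[
\beta(y^2w)=\cY\cM,\qquad\beta(yw^2)=\cY\cW,\qquad\beta(yw)=2\cW.
\]
For the last equation, note that $\mathrm{Sq}^1(yw)=0$, so
$\beta(yw)\in\{0,2\cW\}$. It is not zero, because $yw$ does not lie in
$c(H^3(G,\Z))=\{0,(x+y)w\}$. Thus the index contains $I$.

Conversely, modulo $I$ every class of positive degree is a sum of distinct
monomials of the forms $\cY^i$, $\cX^i\cW^k$, $\cX^i\cW^k\cM$. These reduce to
the linearly independent elements $y^{2i}$, $x^{2i}w^{2k}$, $x^{2i+1}w^{2k+1}$
of $\F[x,y,w]/\langle xy,yw\rangle$. A class in the index reduces to zero in
this ring, so it lies in~$I$.
\end{proof}

\section{$\Ind_{D_8,R}(S^d\times S^d)$}

\subsection{The partial index}

We prove Theorem~\ref{th:index}(B) and (D). The $H$-space $S^d$ is
$S(\ell^{\oplus(d+1)})$, where $\ell$ is the line with $w_1(\ell)=a$. The Euler
class of $\ell\oplus\ell$ is $\alpha$. Since
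$S(\ell)=H/\langle\varepsilon_2\rangle$, its integral index is the kernel of
restriction to $\langle\varepsilon_2\rangle$, which is
$\langle\alpha,\mu\rangle$. So Lemma~\ref{lem:sphere} gives
\begin{equation}\label{eq:Sd}
\Ind_{H,\F}S^d=\langle a^{d+1}\rangle,\qquad
\Ind_{H,\Z}S^d=\begin{cases}
\langle\alpha^n\rangle, & d=2n-1,\\
\langle\alpha^{n+1},\alpha^n\mu\rangle, & d=2n.
\end{cases}
\end{equation}
By Lemma~\ref{lem:tr}, the transfers of these ideals are
$\langle\pi_{d+1},\pi_{d+2}\rangle$ and $\tB_d$. Proposition~\ref{prop:key} now
completes the proof of Theorem~\ref{th:index}.\qed

\subsection{Transfers in the complete index}

An equivariant map only places the index of the sphere inside the complete
index of $X$. The next lemma brings us back to the partial index.

\begin{lemma}\label{lem:partial}
$\im\tr\,\cap\,\Ind_{G,R}X\subseteq\Ind^{d+2}_{G,R}X$.
\end{lemma}

\begin{proof}
The only differential after $\partial_{d+1}$ is $\partial_{2d+1}$, so the two
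indexes agree in degrees at most $2d$. We show that every transfer of degree
greater than $2d$ lies in $\tr(\Ind_{H,R}S^d)$. It suffices to consider
monomials $a^ia'^{\,l}$, $\alpha^i\alpha'^{\,l}$, $\alpha^i\alpha'^{\,l}\mu$.
Since $\tr(\sigma f)=\tr f$, we may assume $i\ge l$.

In the first two cases the factor $a^i$ or $\alpha^i$ has degree greater than
$d$, so it lies in the ideal \eqref{eq:Sd}. In the third case, if $i=l$ the
transfer is $2\cW^i\cM=0$. If $i>l$, then $4i+1\ge2i+2l+3>2d$. Hence $2i\ge d$,
and $\alpha^i\mu$ lies in the ideal \eqref{eq:Sd}.
\end{proof}

\subsection{The complete index}

This subsection proves Theorem~\ref{th:complete} and is not used elsewhere. Let
$J_{\F}=\langle w^{d+1}\rangle$, and let $J_\Z$ be generated by the classes
$\cW^k$ with $2k>d$ and $\cM\cW^k$ with $2k+1>d$. We must show that
$\Ind_{G,R}X=\Ind^{d+2}_{G,R}X+J_R$.

For every $r>d$ there is a $G$-map $X\to S(V^{\oplus r})$, given by the
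inclusion of $X$ in $\R^{d+1}\times\R^{d+1}=V^{\oplus(d+1)}$ and rescaling. The
Euler class of $V\oplus V$ reduces to $w^2$, so it is $\pm\cW$. By
Lemma~\ref{lem:sphere} and the identity $\cM\cW^k=\beta(w^{2k+1})$, we get
$J_R\subseteq\Ind_{G,R}X$.

Conversely, let $\xi\in\Ind_{G,R}X$ be homogeneous. By Lemma~\ref{lem:tr} we
can write $\xi=\xi_0+\xi_1$ with $\xi_0\in\im\tr$ and $\xi_1$ a sum of distinct
monomials. These have the form $x^iw^k$ if $R=\F$, and $\cX^i\cW^k$ or
$\cX^i\cW^k\cM$ if $R=\Z$. Modulo $2$ and $y$, the integral monomials become
the distinct monomials $x^{2i}w^{2k}$ and $x^{2i+1}w^{2k+1}$, while $\xi_0$
vanishes.

Now reduce mod~$2$ and restrict to
$T=\langle\sigma,\varepsilon_1\varepsilon_2\rangle$. Write $H^*(T,\F)=\F[s,t]$
with $s,t$ dual to $\sigma,\varepsilon_1\varepsilon_2$. Then $x\mapsto s$,
$y\mapsto0$ and $w\mapsto t(s+t)$. The diagonal of $X$ is a $T$-invariant
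sphere with index $\langle t^{d+1}\rangle$, so the image of $\xi$ is divisible
by $t^{d+1}$. The image of $x^iw^k$ is divisible by $t^k$ and not by $t^{k+1}$,
and distinct monomials of the same degree have distinct $k$. Hence every
exponent of $w$ that occurs exceeds $d$. This says that $\xi_1\in J_R$. Then
$\xi_0=\xi-\xi_1$ lies in the index, and Lemma~\ref{lem:partial} puts it in the
partial index.\qed

\section{The index bounds}

\subsection{Proof of Theorem~\ref{th:bounds}}

Suppose that $(d,j,2)$ is not admissible. By Proposition~\ref{prop:cstm} and
Theorem~\ref{th:index}(A) and (C), the class $y^jw^j$ and the ideal $A_j$ lie
in the respective indexes of $X$. They also lie in $\langle y\rangle$ and
$\langle\cY\rangle$, hence in $\im\tr$. So Lemma~\ref{lem:partial} and
Theorem~\ref{th:index}(B) and (D) give
\[
y^jw^j\in\langle\pi_{d+1},\pi_{d+2}\rangle,\qquad A_j\subseteq\tB_d.
\]
Thus condition (C) fails, and setting $x=0$ shows that condition (A) fails.

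By \eqref{eq:PPi}, we also have $A_j\subseteq B_d+\langle2\cW\rangle$. Both
$A_j$ and $B_d$ lie in $\langle\cY\rangle$, so \eqref{eq:meet} gives
$A_j\subseteq B_d$. Setting $\cX=0$ shows that condition (B) fails.\qed

\subsection{Proof of Proposition~\ref{prop:eval}}

(A) The ring $\F[y,w]$ is a retract of $H^*(G,\F)$, so the membership in
condition (A) may be tested in either ring. Write $y^jw^j=\tr f$. Since
$\tr(\sigma g)=\tr g$ and $\tr(a^ia'^{\,i})=0$, we may take $f$ to be a sum of
distinct monomials $a^ia'^{\,l}$ with $i>l$. Then
$(aa'(a+a'))^j=f+\sigma f$, without cancellation. If this polynomial lies in
$\langle a^{d+1},a'^{\,d+1}\rangle$, then $f\in\langle a^{d+1}\rangle$, and so
$y^jw^j\in\langle\pi_{d+1},\pi_{d+2}\rangle$. The converse follows from
$\res\pi_n=a^n+a'^{\,n}$. If $j$ is a power of two, the polynomial is
$a^{2j}a'^{\,j}+a^ja'^{\,2j}$, which gives the last claim.

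\smallskip
(B) Put $m=j/2$ and $n=3m/2$, so that $d=2n$ and
$A_j=\langle\cY^m\cW^m\rangle$. As $m$ is a power of two,
$\res\pi_m=(a+a')^m$. Restriction is injective on $\F[y,w]$, so $\pi_m=y^m$,
and hence $\Pi_m=\cY^m$. Since $m$ is even and $2m>n$, equation \eqref{eq:PPi}
gives
\[
\cY^m\cW^m+2\cW^n=\cW^mP_m=\tr(\alpha^{2m}\alpha'^{\,m})\in\tB_d.
\]
It remains to show that $2\cW^n\notin\tB_d$. Otherwise $2\cW^n=\tr f$ for some
$f\in\langle\alpha^{n+1},\alpha^n\mu\rangle$ of degree $4n$. Such an $f$ is a
sum of monomials $\alpha^i\alpha'^{\,l}$ with $i>n>l$, so $f$ and $\sigma f$
have no monomial in common. But $f+\sigma f=\res(2\cW^n)=0$. Hence $f=0$,
contradicting \eqref{eq:meet}.\qed

\end{document}
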